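\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\kk}{\overline{k}}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{question}[equation]{Question}

\title[Pointless homogeneous varieties]{Birational classification of pointless homogeneous threefolds and of Weil restrictions of conics}
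\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic zero. We classify all projective homogeneous threefolds over $k$ up to birational equivalence, and show that two of them are birational as soon as they are stably birational. We prove the same cancellation property for two classes of varieties of arbitrary dimension. The first consists of all products of conics and del Pezzo surfaces of degree at least $8$. The second consists of Weil restrictions of conics along extensions of number fields with symmetric or alternating Galois group.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. We call a projective variety over $k$ \emph{homogeneous} if over $\kk$ it is the quotient of a semisimple group by a parabolic subgroup. Such a variety is rational whenever it has a $k$-point, so the birational classification is a problem about pointless varieties.

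\begin{definition}
Two smooth projective varieties $X$ and $Y$ are \emph{equivalent} if there are rational maps $X\dashrightarrow Y$ and $Y\dashrightarrow X$, not necessarily dominant.
\end{definition}

Homogeneous varieties are equivalent if and only if they are stably birational, and this condition can often be tested by Galois cohomology. The basic question is therefore the following case of the Zariski cancellation problem.

\begin{question}\label{Zariski}
Are equivalent homogeneous varieties of the same dimension birational?
\end{question}

For Severi--Brauer varieties a positive answer is Amitsur's conjecture \cite{Am55}. Many cases are proved in \cite{Am55,Roq64,Treg91,Kol25}. For quadrics the question is known as the quadratic Zariski problem, and the answer is positive up to dimension $5$; see \cite{AO95,Tot09}. Products of conics and products of Severi--Brauer surfaces were classified by Koll\'ar \cite{Kol05} and Hogadi \cite{Hog09}.

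For surfaces the picture is complete. Birational pointless quadric surfaces are isomorphic by results of Wadsworth \cite{Wad75} and Colliot-Th\'el\`ene (see \cite[Theorem 1.1]{Tr22}). Trepalin \cite{Tr22} classified all pointless forms of $\Pro^1\times\Pro^1$, and sextic del Pezzo surfaces were then studied by Kurz and Yasinsky \cite{KY25}. Both papers use the list of two-dimensional Sarkisov links, and no such list is available in higher dimension. For geometrically rational Fano threefolds there are rationality criteria \cite{KP23}, but they do not say when two non-rational threefolds are birational.

Our first result is the classification in dimension $3$. The varieties $\Fl(B,\tau)$ below are the forms of the variety of flags in $\Pro^2$; see Section~5.

\begin{theorem}\label{main3}
Two homogeneous threefolds over $k$ are birational if and only if they are equivalent. Every homogeneous threefold is birational to a threefold of exactly one of the following types.
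\begin{enumerate}
\item[(I)] A product of conics and homogeneous surfaces. These are classified by Theorem~\ref{mainprod}.
\item[(II)] The Severi--Brauer variety of a division algebra of degree $4$. Two of them are birational if and only if the algebras are isomorphic or opposite.
\item[(III)] A pointless quadric in $\Pro^4_k$. Two of them are birational if and only if the quadratic forms are similar or are neighbours of the same Pfister form.
\item[(IV)] A variety $\Fl(B,\tau)$, where $B$ is a division algebra of degree $3$ over a quadratic field extension of $k$. Two of them are birational if and only if they are isomorphic.
\item[(V)] A Weil restriction $R_{L/k}C$, where $L$ is a cubic field extension and the conic $C$ over $L$ does not come from $k$. Two of them are birational if and only if they are isomorphic.
\end{enumerate}
\end{theorem}

The statements within types (II) and (III) are known, and we only quote them. The first assertion of the theorem extends to all del Pezzo threefolds of degree at least $5$ and all prime Fano threefolds of genus $12$ (Corollary~\ref{V22}).

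The other two results hold in every dimension. Recall that the \emph{Amitsur subgroup} $\Am(X)$ is the kernel of $\Br(k)\to\Br(k(X))$.

\begin{theorem}\label{mainprod}
Let $X$ and $Y$ be products of conics and del Pezzo surfaces of degree at least $8$, with $\dim X=\dim Y$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] The varieties $X$ and $Y$ are birational.
\item[(b)] The varieties $X$ and $Y$ are equivalent.
\item[(c)] One has $\Am(X_K)=\Am(Y_K)$ for every field extension $K/k$ of degree at most $2$.
\end{itemize}
\end{theorem}

A del Pezzo surface of degree $8$ and Picard number $1$ is the Weil restriction of a conic along a quadratic extension. We next replace this extension by one of arbitrary degree.

\begin{theorem}\label{mainWeil}
Let $L/k$ be a field extension of degree $n\geqslant3$ whose Galois closure has group $A_n$ or $S_n$. Let $C$ be a non-trivial conic over $L$, let $X=R_{L/k}C$, and let $Y$ be any form of $(\Pro^1)^n$ over $k$.
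\begin{enumerate}
\item Suppose that $n$ is odd and $C\cong N_L$ for a conic $N$ over $k$. Then $Y$ is equivalent to $X$ if and only if it is birational to $N\times\Pro^{n-1}$.
\item Suppose that $n$ is odd and $C$ does not come from $k$. Then $Y$ is equivalent to $X$ if and only if $Y\cong X$.
\item Suppose that $n$ is even. Then $Y$ is equivalent to $X$ if and only if $Y\cong X$ or $Y\cong R_{L/k}C^*$, where $C^*$ is a conic with
\[
[C^*]=[C]+\res_{L/k}\cores_{L/k}[C]\quad\text{in }\Br(L).
\]
If $k$ is a number field, then $C^*$ exists and $R_{L/k}C^*$ is birational to $X$.
\end{enumerate}
In particular, if $n$ is odd or $k$ is a number field, then $X$ and $Y$ are birational if and only if they are equivalent.
\end{theorem}

The birational map in (3) is an orthogonal analogue of the determinantal Cremona transformation. It comes from the fact that two maximal isotropic subspaces of even dimension in opposite families always intersect. For $n=2$, birational pointless forms of Picard number $1$ are isomorphic \cite{Tr22}. Our map shows that this fails over $\mathbb{Q}$ for every even $n\geqslant4$ (Example~\ref{example}).

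We do not settle Question~\ref{Zariski} in general. In particular, we prove no new case of Amitsur's conjecture or of the quadratic Zariski problem, and we do not decide whether the two varieties in (3) are birational over an arbitrary field.

The paper is organised as follows. In Section~2 we express equivalence of forms of $(\Pro^1)^n$ in terms of permutation modules. In Section~3 we prove Theorem~\ref{mainprod}. The proof combines the exchange of factors used in \cite{Kol05,Hog09} with Amitsur subgroups over quadratic extensions, which are the invariants of \cite{Tr22}. In Section~4 we construct the birational map mentioned above and prove Theorem~\ref{mainWeil}. In Section~5 we treat forms of the flag threefold and prove Theorem~\ref{main3}.

\begin{notation}
Varieties are geometrically integral unless stated otherwise. We write $G_F$ for the absolute Galois group of a field $F$, and $X\approx Y$ if $X$ and $Y$ are birational. The Severi--Brauer variety of an algebra $A$ is $\SB(A)$. Square brackets denote the Brauer class of an algebra or of a conic. A conic is determined up to isomorphism by its class.
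\end{notation}

\section{Preliminaries}

By the Lang--Nishimura lemma, two smooth projective varieties are equivalent if and only if they have points over the same extensions of $k$. Equivalent varieties have the same Amitsur subgroups over every extension.

A homogeneous variety with a rational point is rational, since its big Schubert cell is an affine space. Thus, if a homogeneous variety $Y$ has a point over $k(X)$, then
\begin{equation}\label{absorb}
X\times Y\approx X\times\Pro^{\dim Y}.
\end{equation}
This is why equivalent homogeneous varieties are stably birational.

The group $\Am(X)$ is the image of the Hochschild--Serre differential
\[
\partial\colon\Pic(X_{\kk})^{G_k}\to\Br(k).
\]
For homogeneous varieties the Picard group of a product is the direct sum of the Picard groups. Hence $\Am(X\times Y)=\Am(X)+\Am(Y)$.

We use the following classical facts.

\begin{lemma}[see \cite{Am55,Roq64}]\label{SB}
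Let $A$ be a central simple algebra of degree $d$. Then $\Am(\SB(A))$ is generated by $[A]$, and
\[
\SB(A^{\mathrm{op}})\approx\SB(A),\qquad \SB(M_m(A))\approx\SB(A)\times\Pro^{(m-1)d}.
\]
\end{lemma}

The automorphism group of $(\Pro^1)^n$ is $\mathrm{PGL}_2^n\rtimes S_n$. So every form of $(\Pro^1)^n$ is isomorphic to $R_{L/k}C$, where $L$ is an \'etale algebra of degree $n$ determined by the form, and $C$ is a conic over $L$. Put
\[
\Omega_L=\Hom_k(L,\kk),\qquad M_L=\F_2^{\Omega_L}.
\]
Shapiro's lemma gives $H^2(k,M_L)=\Br(L)[2]$, and we regard $[C]$ as an element of this group.

\begin{lemma}\label{AmWeil}
Let $X=R_{L/k}C$.
\begin{enumerate}
\item[(i)] Let $F/k$ be a finite field extension, and write $L\otimes F=\prod L_j$ as a product of fields. Then $\Am(X_F)$ is generated by the classes $\cores_{L_j/F}[C_{L_j}]$. Moreover, $\partial\,\mathcal{O}(1,\dots,1)=\cores_{L/k}[C]$.
\item[(ii)] A variety $R_{L'/k}C'$ has a point over $k(X)$ if and only if $[C']=\varphi_*[C]$ for a homomorphism of Galois modules $\varphi\colon M_L\to M_{L'}$.
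\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Pic(X_{\kk})$ has a basis $H_i$, $i\in\Omega_L$, permuted by $G_k$. The $G_F$-orbits correspond to the fields $L_j$, and the orbit sums generate the invariants. Over $L_j$ one class of the corresponding orbit is pulled back from $C_{L_j}$, so $\partial$ sends it to $[C_{L_j}]$. Since $\partial$ commutes with corestriction, (i) follows.

In (ii) we may assume that $L'$ is a field $F$. The required point exists if and only if $C'$ splits over $F(X)$, that is, $[C']\in\Am(X_F)$. The group
\[
\Hom_{G_k}(M_L,M_F)=\Hom_{G_F}(M_L,\F_2)
\]
is generated by the sums of coordinates over the $G_F$-orbits. These homomorphisms send $[C]$ to the generators found in (i).
\end{proof}

\begin{corollary}\label{Fitting}
Suppose that $R_{L/k}C$ and $R_{L'/k}C'$ are equivalent. Then there are an idempotent $e\in\End_{G_k}(M_L)$ and a homomorphism $\varphi\colon M_L\to M_{L'}$ such that $e_*[C]=[C]$, $\varphi_*[C]=[C']$, and $\varphi$ embeds $eM_L$ into $M_{L'}$ as a direct summand.
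\end{corollary}

\begin{proof}
Choose $\varphi$ and $\psi$ with $\varphi_*[C]=[C']$ and $\psi_*[C']=[C]$. The endomorphism ring is finite, so some power $e=(\psi\varphi)^r$ with $r\geqslant1$ is idempotent. The restriction of $\varphi$ to $eM_L$ has the left inverse $e(\psi\varphi)^{r-1}\psi$.
\end{proof}

\section{Products of conics and del Pezzo surfaces}

In this section we prove Theorem~\ref{mainprod}. A form of the blowup of $\Pro^2$ at a point is rational. So we may assume that every factor is a conic, a Severi--Brauer surface, or a surface $R_{K/k}C$ with $K/k$ a quadratic field extension. We call a factor of the last kind a \emph{$K$-factor}.

Fix $K$, and let $\sigma$ be its non-trivial automorphism over $k$. For a conic $C$ over $K$ one has
\begin{equation}\label{conj}
\sigma[C]=[C]+\res_{K/k}\cores_{K/k}[C].
\end{equation}
If a factor $S$ is not a $K$-factor, then $\Am(S_K)=\res\Am(S)$ by Lemmas~\ref{SB} and~\ref{AmWeil}. Therefore, for a product $X$ with $K$-factors $R_{K/k}C_1,\dots,R_{K/k}C_r$, the group
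\[
V_K(X)=\Am(X_K)/\res\Am(X)
\]
is an $\F_2$-vector space spanned by $[C_1],\dots,[C_r]$. It is a birational invariant.

\begin{lemma}\label{exchange}
Let $X=R_{K/k}C\times Z$ be a product as above. Let $D$ be a conic over $K$ such that
\[
[D]-[C]\in\Am(Z_K)+\res\Am(X).
\]
Then $X\approx R_{K/k}D\times Z$.
\end{lemma}

\begin{proof}
The group $\Am(X)$ is generated by $\Am(Z)$ and $\cores[C]$. By \eqref{conj}, one of the classes $[D]-[C]$ and $[D]-\sigma[C]$ lies in $\Am(Z_K)$. So over $K(Z)$ the conic $D$ is isomorphic to $C$ or to its conjugate. In both cases $R_{K/k}C$ and $R_{K/k}D$ become isomorphic over $k(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainprod}]
Only the implication from (c) to (a) needs a proof.

Suppose that the classes of the $K$-factors of $X$ are linearly dependent in $V_K(X)$. Apply Lemma~\ref{exchange} with $D=\Pro^1_K$ to a factor occurring in a relation. This factor can then be replaced by $\Pro^2_k$. After finitely many such steps on $X$ and $Y$, for every $K$ the $K$-factors of $X$ and those of $Y$ give two bases of $V_K(X)=V_K(Y)$.

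By the Steinitz exchange lemma we can pass from the first basis to the second one vector at a time. At each step a basis vector $[C]$ is replaced by a vector $[D]$ of the second basis that is congruent to $[C]$ modulo the remaining basis vectors. By Lemma~\ref{exchange} such a step does not change the birational class. Doing this for all $K$, we get
\[
X\approx Z\times X',\qquad Y\approx Z\times Y',
\]
where $X'$ and $Y'$ are products of conics and Severi--Brauer surfaces of the same dimension.

Put $F=k(Z)$. The factors of $X'_F$ and the factors of $Y'_F$ generate the same subgroup of $\Br(F)$, namely the image of $\Am(X)$. We finish as in \cite{Kol05,Hog09}. By \eqref{absorb}, a factor whose class is generated by the classes of the other factors can be replaced by a projective space. So we may assume that on each side the non-trivial factors give a basis of the $2$-torsion and a basis of the $3$-torsion of this subgroup. Exchange the basis vectors one at a time. Over the function field of the remaining factors the old and the new factor have equal or opposite classes, so they are birational by Lemma~\ref{SB}. Hence $X'_F\approx Y'_F$, and $X\approx Y$.
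\end{proof}

\section{Weil restrictions of conics}

In this section we construct two birational maps and then prove Theorem~\ref{mainWeil}. The first map is rational interpolation.

\begin{lemma}\label{odd}
Let $L/k$ be a field extension of odd degree $n$, and let $N$ be a conic over $k$. Then $R_{L/k}N_L\approx N\times\Pro^{n-1}$.
\end{lemma}

\begin{proof}
Write $n=2m+1$ and $L=k(\theta)$. Let $P$ be the space of polynomials of degree at most $m$. Evaluation at $\theta$ gives a $\mathrm{PGL}_2$-equivariant rational map
\[
\Pro(k^2\otimes P)\dashrightarrow R_{L/k}\Pro^1_L
\]
between varieties of dimension $n$. If two general pairs $(f,g)$ and $(f',g')$ have the same image, then $fg'-f'g$ has $2m+1$ roots and therefore vanishes. So the map is birational. Twist it by the $\mathrm{PGL}_2$-torsor corresponding to $N$. The target becomes $R_{L/k}N_L$, and the source becomes a Severi--Brauer variety of class $[N]$. Now apply Lemma~\ref{SB}.
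\end{proof}

We first describe the second map over $\kk$. Let $n$ be even, let $U_1,\dots,U_n$ be non-degenerate quadratic spaces of dimension $4$, and let $U$ be their orthogonal sum. Let $C_i$ and $C_i^*$ be the two families of isotropic planes in $U_i$. Each of them is a projective line.

A point $x$ of $\prod C_i$ is a collection of planes, and their sum $\ell(x)$ is a maximal isotropic subspace of $U$, of dimension $2n$. In the same way a point $x^*$ of $\prod C_i^*$ gives a subspace $\ell^*(x^*)$. Recall that two maximal isotropic subspaces belong to the same family if and only if their intersection has even codimension in each of them. The intersection $\ell(x)\cap\ell^*(x^*)$ has codimension $n$. So all the subspaces $\ell(x)$ and $\ell^*(x^*)$ belong to one family $\OG^+$. We denote the other family by $\OG^-$.

Consider the irreducible variety
\[
W=\{[u_1+\dots+u_n]\in\Pro(U)\mid \text{each }u_i\in U_i\text{ is non-zero and isotropic}\}.
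\]
Each $u_i$ lies in exactly one plane of each family. This defines morphisms $p\colon W\to\prod C_i$ and $p^*\colon W\to\prod C_i^*$.

\begin{lemma}\label{Lagrange}
For general $\Lambda\in\OG^-$ the formula
\[
f_\Lambda(x)=p^*\bigl(\Pro(\Lambda\cap\ell(x))\bigr)
\]
defines a birational map $\prod C_i\dashrightarrow\prod C_i^*$.
\end{lemma}

\begin{proof}
The spaces $\Lambda\cap\ell(x)$ and $\Lambda\cap\ell^*(x^*)$ always have odd dimension. So the condition that one of them is a line is open, and where it holds the line varies algebraically.

Let $I\subset W\times\OG^-$ consist of the pairs $(w,\Lambda)$ such that the line $w$ lies in $\Lambda$. It is a bundle over $W$ whose fibre is one family of maximal isotropic subspaces of $w^\perp/w$. Thus $I$ is irreducible. Each of the conditions
\[
\Lambda\cap\ell(p(w))=w,\qquad \Lambda\cap\ell^*(p^*(w))=w
\]
defines an open subset of $I$. The first subset is non-empty. Indeed, take the preimage of an isotropic complement to $\ell(p(w))/w$ in $w^\perp/w$; it lies in $\OG^-$ because $2n-1$ is odd. The second subset is non-empty for the same reason. Hence both conditions hold on a dense open subset $I^\circ$.

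Take $(w,\Lambda)\in I^\circ$. For $\Lambda'$ in a neighbourhood of $\Lambda$, the intersection $\Lambda'\cap\ell(p(w))$ is a line belonging to $W$. So $I$ dominates $\OG^-$, and therefore so does $I^\circ$.

For general $\Lambda$ we can now choose $w$ with $(w,\Lambda)\in I^\circ$. The map $f_\Lambda$ is defined at $p(w)$ and sends it to $p^*(w)$. Let $x$ be in a sufficiently small neighbourhood of $p(w)$, and put $x^*=f_\Lambda(x)$. Then $\Lambda\cap\ell^*(x^*)$ is a line. It contains $\Lambda\cap\ell(x)$ by the definition of $x^*$. Hence
\[
x=p\bigl(\Pro(\Lambda\cap\ell^*(x^*))\bigr).
\]
So $f_\Lambda$ has a rational left inverse. Its source and target have the same dimension, so it is birational.
\end{proof}

To descend this map we need $\Lambda$ to be defined over $k$. We use the following facts about an algebra $A$ of degree divisible by $4$ with an orthogonal involution of trivial discriminant; see \cite[Sections 8 and 9]{KMRT98}.
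\begin{itemize}
\item The Clifford algebra is a product $A^+\times A^-$, and $[A^+]+[A^-]=[A]$. If the involution is hyperbolic, then one of the two factors is split.
\item The two families $\OG^\pm$ are defined over $k$, and the spinor embedding maps them into $\SB(A^\pm)$. The square of the spinor line bundle is the Pl\"ucker line bundle.
\end{itemize}
We also use a theorem of Lewis and Tignol \cite[Theorems A and B]{LT99}. Over a number field, two orthogonal involutions on an algebra of even degree are isomorphic if they have isomorphic Clifford algebras and equal signatures at all real places. Here the signature at a real place is $0$ if the algebra does not split there. Otherwise it is the absolute value of the signature of the corresponding quadratic form.

\begin{proposition}\label{even}
Let $L/k$ be an extension of number fields of even degree $n$. Let $C$ and $C^*$ be conics over $L$ with $[C]+[C^*]=\res\cores[C]$. Then $R_{L/k}C\approx R_{L/k}C^*$.
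\end{proposition}

\begin{proof}
Put $\beta=\cores[C]$. We may assume that $\beta\neq0$. Since $k$ is a number field, $\beta$ is the class of a quaternion division algebra $D$.

Let $Q$ and $Q^*$ be the quaternion algebras of $C$ and $C^*$. The tensor product of their canonical involutions is an orthogonal involution on $Q\otimes Q^*$. The two families of isotropic planes of this involution are $C$ and $C^*$ \cite[Section 15]{KMRT98}. One has $Q\otimes Q^*\cong M_2(D_L)$, so the involution is adjoint to a skew-hermitian form $h$ on $D_L^2$.

For $\lambda\in L^\times$ consider the skew-hermitian form $\operatorname{Tr}_{L/k}(\lambda h)$ on $D_L^2\cong D^{2n}$. Let $\sigma_\lambda$ be the adjoint orthogonal involution on $A=M_{2n}(D)$. Over $\kk$ it corresponds to an orthogonal sum $U$ of four-dimensional quadratic spaces $U_i$, $i\in\Omega_L$. A maximal isotropic submodule for $h$ is also one for $\operatorname{Tr}_{L/k}(\lambda h)$. So the maps $\ell$ and $\ell^*$ descend to $k$-morphisms defined on $R_{L/k}C$ and $R_{L/k}C^*$. In particular $\OG^+$ is Galois stable, and $\sigma_\lambda$ has trivial discriminant.

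Let us compute the Clifford algebra. The Pl\"ucker bundle has degree $2$ on each family of isotropic planes of $U_i$. So the spinor bundle of $\OG^+$ pulls back to $\mathcal{O}(1,\dots,1)$ under $\ell$. By Lemma~\ref{AmWeil}(i) one has $[A^+]=\beta$. Since $[A]=\beta$, we get $[A^-]=0$. Thus $\sigma_\lambda$ has the same Clifford algebra as the hyperbolic involution on $A$.

Next we choose $\lambda$ so that all signatures vanish. Let $v$ be a real place at which $D$ splits. The quadratic form of $\sigma_\lambda$ at $v$ is an orthogonal sum over the places $w$ of $L$ above $v$. Complex places give hyperbolic summands. At a real place $w$ one has $Q_w\cong Q_w^*$, so the summand is similar to the norm form of $Q_w$. It is hyperbolic if $Q_w$ splits. Otherwise it has signature $\pm4$, and the sign is reversed when the sign of $\lambda$ at $w$ is reversed. The number of places of the last kind is even, because
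\[
\sum_{w\mid v}\operatorname{inv}_w[Q]=\operatorname{inv}_v\beta=0.
\]
By weak approximation we can choose $\lambda$ so that the signatures cancel for all such $v$ at once.

By the theorem of Lewis and Tignol, $\sigma_\lambda$ is hyperbolic. Hence $\OG^+$ or $\OG^-$ has a $k$-point. It is not $\OG^+$, since $\Am(\OG^+)$ contains $\beta\neq0$. So $\OG^-$ is rational, and its $k$-points are dense. Choose a general $\Lambda\in\OG^-(k)$. The birational map $f_\Lambda$ of Lemma~\ref{Lagrange} commutes with the Galois action, so it is defined over $k$.
\end{proof}

\begin{example}\label{example}
Let $n\geqslant4$ be even, and let $L/\mathbb{Q}$ be an extension of degree $n$ with group $S_n$. Choose two primes that split completely in $L$. Let $C$ be ramified at one place above each of them and nowhere else. Then $C^*$ is ramified exactly at the other $2n-2$ places above these primes. Since $L$ has no non-trivial automorphisms, $R_{L/\mathbb{Q}}C$ and $R_{L/\mathbb{Q}}C^*$ are not isomorphic. They are pointless, have Picard number $1$, and are birational by Proposition~\ref{even}.
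\end{example}

\begin{proof}[Proof of Theorem~\ref{mainWeil}]
Write $Y=R_{L'/k}C'$.

In case (1), Lemma~\ref{odd} shows that $X\approx N\times\Pro^{n-1}$. Suppose that $Y$ is equivalent to $X$, and apply Corollary~\ref{Fitting} to $N$ and $Y$. As $[N]\neq0$, we obtain a split embedding $\varphi\colon\F_2\to M_{L'}$ with $\varphi_*[N]=[C']$. The vector $\varphi(1)$ is the characteristic function of a Galois stable subset of $\Omega_{L'}$. This subset contains an orbit of odd length, because $\varphi$ has a left inverse. So $Y$ has a factor $R_{L_1/k}N_{L_1}$ with $[L_1:k]$ odd. The other factors have points over $k(N)$. By Lemma~\ref{odd} and \eqref{absorb} we get $Y\approx N\times\Pro^{n-1}$. The converse is clear.

Now consider cases (2) and (3), and suppose that $Y$ is equivalent to $X$. Let $G$ and $G'$ be the images of $G_k$ in the permutation groups of $\Omega_L$ and $\Omega_{L'}$. Put $R=\End_G(M_L)$, and let $J\in R$ be the matrix with all entries equal to $1$. It acts on $\Br(L)[2]$ as $\res\cores$, and $J^2=nJ$. The group $G$ is $2$-transitive unless $G=A_3$, so there are three possibilities.
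\[
\begin{array}{c|c|c|c}
 & R & \text{idempotents} & \text{units}\\ \hline
n\text{ even} & \F_2[J] & 0,\ 1 & 1,\ 1+J\\
n\text{ odd},\ G\neq A_3 & \F_2[J] & 0,\ J,\ 1+J,\ 1 & 1\\
G=A_3 & \F_2[G] & 0,\ J,\ 1+J,\ 1 & G
\end{array}
\]

Let $e$ be the idempotent of Corollary~\ref{Fitting}. It is non-zero because $C$ is non-trivial. If $n$ is odd and $e=J$, then $[C]=\res\cores[C]$. In this case the index of $\cores[C]$ is a power of $2$ dividing $2n$, so $C$ comes from $k$. This is excluded. Hence $eM_L$ contains all vectors with zero sum, and $G$ acts on it faithfully.

Let us show that $L'\cong L$. Since $eM_L$ embeds into $M_{L'}$, the group $G$ is a quotient of $G'$. So $G'$ has order at least $n!/2$ and equals $A_n$ or $S_n$. For $n\geqslant3$ the group $S_n$ has no normal subgroup of order $2$, so $G'\to G$ is an isomorphism. Such an isomorphism is induced by a bijection $\Omega_{L'}\to\Omega_L$, unless $n=6$ and it sends $3$-cycles to products of two disjoint $3$-cycles. For $n=6$ one has $e=1$, and thus $M_L\cong M_{L'}$. The fixed spaces of these two kinds of elements have dimensions $4$ and $2$, so the exception does not occur.

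We may therefore assume that $L'=L$. By Lemma~\ref{AmWeil}(ii), the varieties $X$ and $Y$ are equivalent exactly when $[C]$ and $[C']$ generate the same $R$-module. The ring $R$ is a finite product of commutative local rings, so this means that $[C']=u_*[C]$ for a unit $u$. If $G=A_3$, then the units act as automorphisms of $L$, and they do not change the Weil restriction. The table now gives (2) and the first assertion of (3).

Over a number field every Brauer class of order at most $2$ is the class of a conic. So the rest of (3) follows from Proposition~\ref{even}.
\end{proof}

\section{Homogeneous threefolds}

Over $\kk$ there are five homogeneous threefolds: $\Pro^3$, the quadric, $\Pro^1\times\Pro^2$, $(\Pro^1)^3$, and the variety of flags in $\Pro^2$. We begin with forms of the last one.

These forms correspond to pairs $(B,\tau)$, where $B$ is a central simple algebra of degree $3$ over a quadratic \'etale algebra $K/k$ and $\tau$ is a unitary involution. The form $\Fl(B,\tau)$ is a divisor of bidegree $(1,1)$ in $R_{K/k}\SB(B)$, and it depends only on $(B,\tau)$ as a $k$-algebra with involution. The class $\mathcal{O}(1,1)$ is its normal bundle, so this class is defined over $k$. Hence, if $K$ is a field and $F/k$ is a finite field extension, then
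\begin{equation}\label{AmFl}
\Am(\Fl(B,\tau)_F)=
\begin{cases}
\langle[B\otimes_KF]\rangle,&\text{if }K\subset F,\\
0,&\text{if $K$ does not embed into $F$.}
\end{cases}
\end{equation}

Let $K=k(\sqrt{\delta})$ be a field. Haile, Knus, Rost and Tignol attach to $\tau$ a $3$-fold Pfister form $\pi(\tau)$ over $k$, compatible with extension of scalars. They prove that two unitary involutions on $B$ are isomorphic if and only if their Pfister forms are isometric; see \cite{HKRT96} and \cite[Theorem 19.6]{KMRT98}. If $B$ is split and $\tau$ is adjoint to the hermitian form $\langle1,b,c\rangle$, then
\[
\pi(\tau)=\langle1,-\delta\rangle\otimes\langle1,b,c,bc\rangle.
\]

\begin{lemma}\label{Flsplit}
Let $X=\Fl(B,\tau)$. If $K=k\times k$, then $X$ is birational to the product of a Severi--Brauer surface and $\Pro^1$. If $K$ is a field and $B$ is split, then $X$ is birational to the quadric of a $5$-dimensional neighbour of $\pi(\tau)$.
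\end{lemma}

\begin{proof}
In the first case $X$ projects to a Severi--Brauer surface. The algebra splits over the function field of this surface, so the generic fibre is $\Pro^1$.

In the second case $X$ is the variety of isotropic lines of a hermitian form, which we may scale to $\langle1,b,c\rangle$. A dense open subset of $X$ is given in $R_{K/k}\mathbb{A}^2$ by
\[
1+b\,N_{K/k}(z_1)+c\,N_{K/k}(z_2)=0.
\]
This is an affine part of the quadric of $\langle1,b,-b\delta,c,-c\delta\rangle$, which is a subform of $\pi(\tau)$.
\end{proof}

\begin{lemma}\label{Fldiv}
Equivalent threefolds of type {\rm(IV)} are isomorphic.
\end{lemma}

\begin{proof}
Let the threefolds be $\Fl(B,\tau)$ and $\Fl(B',\tau')$. By \eqref{AmFl} the algebras have the same centre $K$, and $B'$ is isomorphic to $B$ or $B^{\mathrm{op}}$. The map $\tau$ is an isomorphism $(B,\tau)\to(B^{\mathrm{op}},\tau)$ of $k$-algebras with involution. So we may assume that $B'=B$.

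A non-central $\tau$-symmetric element of $B$ generates a cubic field extension $F/k$, and $KF$ splits $B$. By Lemma~\ref{Flsplit}, the Pfister forms $\pi(\tau)_F$ and $\pi(\tau')_F$ have equivalent neighbours. So they become hyperbolic over the same extensions of $F$. By the subform theorem they are isometric. Since $[F:k]$ is odd, Springer's theorem gives $\pi(\tau)\cong\pi(\tau')$. Hence $(B,\tau)\cong(B,\tau')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
\emph{Reduction to the five types.} Type (I) contains $(\Pro^1_k)^3$, and so accounts for all rational threefolds. It also contains every form of $\Pro^1\times\Pro^2$.

A form of $\Pro^3$ has type (II), or is birational to the product of a conic and $\Pro^2$ by Lemma~\ref{SB}. A form of the quadric threefold is a quadric in $\Pro^4_k$, since $\mathrm{PGO}_5=\mathrm{SO}_5$. So it is rational or has type (III). By Lemma~\ref{Flsplit}, a form of the flag threefold is birational to a threefold of type (I), (III) or (IV). Finally, consider a form $R_{L/k}C$ of $(\Pro^1)^3$. If $L$ is not a field, then it has type (I). If $L$ is a field, then it has type (V) or is birational to a threefold of type (I) by Lemma~\ref{odd}.

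\smallskip
\emph{Equivalent threefolds of the same type are birational.} For types (I), (IV) and (V) this follows from Theorem~\ref{mainprod}, Lemma~\ref{Fldiv} and Theorem~\ref{mainWeil}(2) respectively.

For type (II) the two algebras generate the same cyclic group of order $2$ or $4$. So they are isomorphic or opposite, and Lemma~\ref{SB} applies.

For type (III), Hoffmann \cite{Hof95} proved that two anisotropic $5$-dimensional forms with equivalent quadrics are similar or are neighbours of the same Pfister form. Two $5$-dimensional neighbours of the same Pfister form define birational quadrics by \cite{AO95}.

\smallskip
\emph{Threefolds of different types are not equivalent.} We compare the groups $\Am(X_F)$ for finite extensions $F/k$.

For type (III) all these groups vanish. For types (II), (IV) and (V) some of them do not. If they all vanish for a threefold of type (I), then each of its factors has a point. This separates type (III) from the others.

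For type (IV) one has $\Am(X)=0$ and $\Am(X_K)\cong\mathbb{Z}/3\mathbb{Z}$. For types (I), (II) and (V) the $3$-torsion of $\Am(X_F)$ always comes from $\Am(X)$. This separates type (IV).

Suppose that a threefold of type (I) is equivalent to one of type (II) or (V). Then its Amitsur subgroup has no $3$-torsion, so it has no non-trivial Severi--Brauer surface as a factor. Therefore it is birational to a form $R_{L/k}C$ of $(\Pro^1)^3$ where $L$ is not a field. By Theorem~\ref{mainWeil}(2), such a form is not equivalent to a threefold of type (V).

It remains to show that a threefold $\SB(A)$ of type (II) is not equivalent to a form $Y=\prod R_{L_j/k}C_j$ of $(\Pro^1)^3$, where the $L_j$ are fields. Suppose that it is. Then $\langle[A]\rangle=\Am(Y)$ is killed by $2$. Each $[C_j]$ lies in $\Am(Y_{L_j})$, so it equals $0$ or $[A_{L_j}]$. The classes $\cores[C_j]$ generate the non-zero group $\Am(Y)$. Hence $[C_j]=[A_{L_j}]$ for some $j$ with $[L_j:k]$ odd. Then $A$ has index at most $2$, which is a contradiction.
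\end{proof}

\begin{corollary}\label{V22}
Let each of $X$ and $Y$ be a homogeneous threefold, a smooth del Pezzo threefold of degree at least $5$, or a smooth prime Fano threefold of genus $12$. Then $X$ and $Y$ are birational if and only if they are equivalent.
\end{corollary}

\begin{proof}
By Theorem~\ref{main3} it is enough to show that each such threefold is birational to a homogeneous one. Del Pezzo threefolds of degree $6$ and $8$ are homogeneous. Those of degree $5$ are rational \cite[Theorem 1.1]{KP23}. One of degree $7$ is the blowup of a $k$-point on a form of $\Pro^3$, so it is rational too.

On a prime Fano threefold of genus $12$ the Hilbert scheme of conics is isomorphic to $\Pro^2_k$ \cite{Kuz22}. Hence there is a smooth conic defined over $k$. The Sarkisov link centred at this conic leads to a smooth quadric threefold \cite[Section 5]{KP23}.
\end{proof}

\end{document}
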